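\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Ek}{\mathrm{Ek}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\Nus}{\mathrm{Nu}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Global stability for three dimensional Rayleigh--B\'enard convection with rapid rotation at finite Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
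We will prove that rapid rotation suppresses Rayleigh--B\'enard convection of every amplitude, at every Prandtl number. If $\Ra\leq c\min\{\Ek^{-4/3},(\Pra/\Ek)^{4/5}\}$, then every Leray solution of the three dimensional Boussinesq equations converges exponentially to the conducting state. The constant is explicit and independent of the horizontal periods, and the plates may be no-slip or stress-free. The classical energy method cannot detect this effect, because the Coriolis force does no work, and the generalized energies that do detect it require small initial data. For $\Pra\geq \Ek^{-2/3}$, our condition has the order of Chandrasekhar's linear threshold. We will also prove a rotation dependent bound on heat transport at all Prandtl numbers, and obtain the geostrophic bound $\Nus\lesssim 1+\Ra^3\Ek^4$ for the full equations at large finite Prandtl number. The proofs bound the production of energy by a weak measure of the distance of the flow from being two dimensional.
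\end{abstract}

\section{Introduction}

A rotating layer of fluid heated from below is the basic model for convection in planets and stars. In dimensionless form, it is governed by the Boussinesq equations
\begin{equation}\label{Boussinesq}
\begin{split}
\frac{1}{\Pra}\left(\partial_t u+(u\cdot\nabla)u\right)+\frac{1}{\Ek}e_3\times u+\nabla p&=\Delta u+\Ra\,\theta e_3,\\
\partial_t\theta+u\cdot\nabla\theta&=\Delta\theta+u_3,\\
\nabla\cdot u&=0.
\end{split}
\end{equation}
Here $u$ is the velocity, $p$ is the pressure, and $T=1-z+\theta$ is the temperature, with $z=x_3$. The positive constants $\Ra$, $\Pra$ and $\Ek$ are the Rayleigh, Prandtl and Ekman numbers. Rapid rotation means that $\Ek$ is small. The solution $u=0$, $\theta=0$ is called the conducting state.

The domain is $\Omega=\mathbb{T}\times(0,1)$, where $\mathbb{T}$ is a two dimensional rectangular torus with arbitrary periods. On the plates $z=0$ and $z=1$ we require $\theta=0$, together with either
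\begin{equation}
u=0\quad\text{(no-slip)},\qquad\text{or}\qquad u_3=0,\ \ \partial_3u_h=0\quad\text{(stress-free)}.
\end{equation}
The subscript $h$ denotes horizontal components, and $\omega=\nabla\times u$ is the vorticity.

We need some notation before we can say what a solution is. An unmarked norm is the norm of $L^2(\Omega)$. Let $V$ be the space of divergence free fields in $H^1(\Omega)$ that vanish on the plates in the no-slip case. In the stress-free case we require instead that $u_3=0$ on the plates and that $\int_\Omega u=0$, a condition that \eqref{Boussinesq} preserves. In both cases
\begin{equation}\label{Isometry}
\|\omega\|=\|\nabla u\|,\qquad \lambda_1\|u\|^2\leq\|\nabla u\|^2\qquad\text{for all }u\in V,
\end{equation}
where $\lambda_1>0$ is the first Stokes eigenvalue. For no-slip plates, $\lambda_1\geq\pi^2$.

\begin{definition}
The energy, dissipation and production are
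\begin{equation}
\cE=\frac{\|u\|^2}{2\Pra\,\Ra}+\frac{\|\theta\|^2}{2},\qquad
\cD=\frac{\|\nabla u\|^2}{\Ra}+\|\nabla\theta\|^2,\qquad
\cP=\int_\Omega u_3\theta.
\end{equation}
The Nusselt number, which measures the transport of heat, is
\begin{equation}
\Nus=1+\limsup_{t\to+\infty}\frac{1}{t|\Omega|}\int_0^t\cP .
\end{equation}
\end{definition}

\begin{definition}[Leray solutions]\label{Leray}
A Leray solution is a weak solution of \eqref{Boussinesq}, weakly continuous from $[0,+\infty)$ into $L^2$, with $u\in L^2_{loc}([0,+\infty);V)$ and $\theta\in L^2_{loc}([0,+\infty);H^1_0)$, that has the following two properties for some $t_0\geq0$. First,
\begin{equation}\label{EnergyIneq}
\cE(t)+\int_s^t\cD\leq\cE(s)+2\int_s^t\cP
\end{equation}
for $s=0$, $s=t_0$ and almost every $s>0$, and all $t>s$. Second,
\begin{equation}\label{MaxPrinciple}
\|\theta(\cdot,t)\|_{L^\infty}\leq2\qquad\text{for all }t\geq t_0.
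\end{equation}
\end{definition}

Leray's construction \cite{Leray} gives such a solution for all finite energy initial data. In particular, \eqref{MaxPrinciple} is only the maximum principle, and does not restrict the data. The functions $(T-1)_+$ and $(-T)_+$ are subsolutions of the temperature equation that vanish on the plates. Nash's argument \cite{Nash} bounds them by $Ct^{-3/4}\|\theta^0\|$, with $C$ independent of the divergence free drift, and this bound passes to weak limits. If $0\leq T^0\leq1$, one can take $t_0=0$.

The classical global stability result is due to Joseph \cite{Joseph}.

\begin{theorem}\label{JosephThm}
Let $\Ra_E=\frac{27}{4}\pi^4$ for stress-free plates, and let $\Ra_E\approx1708$ be the critical Rayleigh number of the non-rotating layer for no-slip plates. If $\Ra<\Ra_E$, then $\cE(t)$ decays exponentially for all initial data.
\end{theorem}

This threshold does not depend on $\Ek$, because the Coriolis force drops out of \eqref{EnergyIneq}. Linear theory predicts a much stronger effect. Chandrasekhar \cite{Chandrasekhar} showed that, at fixed $\Pra$, the threshold for linear instability grows like $\Ek^{-4/3}$. Linear theory does not decide the matter, however, since Veronis \cite{Veronis} found convection of finite amplitude below the linear threshold.

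This leaves a long-standing question: can one prove that rotation raises the threshold for perturbations of arbitrary size, in a layer of arbitrary width? Galdi and Straughan \cite{GaldiStraughan} obtained a nonlinear threshold that increases with rotation, but only for small perturbations. The same restriction appears in later work \cite{MuloneRionero,KaiserXu}; see \cite{Straughan} for an account. The corresponding difficulty for bounds on heat transport is discussed in \cite{FAW}. The rotation dependent bounds that we know of require infinite or large Prandtl number \cite{CHP,GroomsWhitehead,Tilgner22}.

Our main theorem answers this question affirmatively, with a power law.

\begin{theorem}\label{MainIntro}
For either boundary condition and any horizontal periods, suppose that
\begin{equation}\label{MainCondition}
\Ra\leq\min\left\{\left(\frac{1}{10^3\,\Ek}\right)^{\frac43},\left(\frac{\Pra}{10^3\,\Ek}\right)^{\frac45}\right\}.
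\end{equation}
Let $\gamma=\min\{\pi^2,\lambda_1\Pra\}$. Then every Leray solution satisfies
\begin{equation}\label{Decay}
\cE(t)\leq2e^{-\gamma(t-t_0)/2}\cE(t_0)\qquad\text{for all }t\geq t_0.
\end{equation}
\end{theorem}

\begin{remark}
For $\Pra\geq\Ek^{-2/3}$, the right hand side of \eqref{MainCondition} is a constant multiple of $\Ek^{-4/3}$, which is the order of the linear threshold. At fixed $\Pra$ it grows like $\Ek^{-4/5}$, and we do not claim that this exponent is optimal. We have not optimized the constants either. For $\Pra=1$, the theorem reaches $\Ra=10^4$ at $\Ek=10^{-8}$, and $\Ra=10^8$ at $\Ek=10^{-13}$.
\end{remark}

Howard \cite{Howard} and Doering and Constantin \cite{DoeringConstantin} established the bound $\Nus\lesssim1+\Ra^{1/2}$, which is also independent of rotation. We will improve it at every Prandtl number. Throughout the paper, we let
\begin{equation}
\Ek_*=\Ek+\frac{\Ek}{\Pra}.
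\end{equation}

\begin{theorem}\label{NusseltIntro}
For either boundary condition and any horizontal periods, every Leray solution satisfies
\begin{equation}
\Nus\leq1+32\,\Ra^{\frac12}\min\left\{1,\left(10^3\,\Ra\,\Ek_*\right)^2\right\}.
\end{equation}
\end{theorem}

Grooms and Whitehead \cite{GroomsWhitehead} proved a bound of order $\Ra^3\Ek^4$ for an asymptotically reduced model at infinite Prandtl number. We will show that this bound holds for \eqref{Boussinesq} itself, when the Prandtl number is large but finite.

\begin{theorem}\label{GeostrophicIntro}
There is an absolute constant $C_0$ with the following property. Let the plates be stress-free, and let $R=1+\Ra\,\Ek^{4/3}$. If $\Pra\geq C_0R^4\Ek^{-2/3}$, then every Leray solution satisfies $\Nus\leq C_0R^3$, for any horizontal periods.
\end{theorem}

Our argument shares a theme with Miller's work on almost two dimensional solutions of the Navier--Stokes equation \cite{Miller}. Miller writes the production of enstrophy as a pairing in which one factor, $\partial_3u+\nabla u_3$, vanishes for planar flows. Dissipation therefore dominates as soon as this factor is small in a weak norm, and the vorticity equation controls that norm. Production by buoyancy has the same structure:
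\begin{equation}
\int_\Omega u_3\theta=\int_\Omega\partial_3u_3\left(\int_z^1\theta\right).
\end{equation}
We assume nothing about the initial data. Instead, the smallness of $\partial_3u_3$ comes from the equation for $\omega_3$, in which it is multiplied by $\Ek^{-1}$. This is the Taylor--Proudman effect. Pairing that equation with a smoothed vertical integral of $\theta$ produces cubic errors. Each of them contains a factor of $\theta$, so the maximum principle makes them quadratic, whatever the amplitude of the flow.

Section 2 reduces stability and heat transport to an estimate on the production. Section 3 establishes that estimate and proves Theorem \ref{MainIntro}. Section 4 proves Theorems \ref{NusseltIntro} and \ref{GeostrophicIntro}. Section 5 compares the results and methods with earlier work.

\section{Energy method results}

We begin with two elementary inequalities that will be used repeatedly:
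\begin{equation}\label{Young}
\|\nabla u\|\|\nabla\theta\|\leq\frac12\Ra^{\frac12}\cD,\qquad
\|u\|\|\theta\|\leq(\Pra\,\Ra)^{\frac12}\cE.
\end{equation}
The first lemma says that production only needs to be dominated by dissipation up to a time derivative.

\begin{lemma}\label{DecayLemma}
Let $(u,\theta)$ be a Leray solution. Suppose there is a function $B$ on $[t_0,+\infty)$ with $|B|\leq\frac16\cE$ such that, for all $t_0\leq s<t$,
\begin{equation}
\int_s^t\cP\leq B(t)-B(s)+\frac14\int_s^t\cD.
\end{equation}
Then \eqref{Decay} holds, and in particular $\Nus=1$.
\end{lemma}

\begin{proof}
Let $\cL=\cE-2B$, so that $\frac23\cE\leq\cL\leq\frac43\cE$. The Poincar\'e inequality gives $\cD\geq2\gamma\cE\geq\gamma\cL$. It follows from \eqref{EnergyIneq} that
\begin{equation}
\cL(t)+\frac\gamma2\int_s^t\cL\leq\cL(s)
\end{equation}
for $s=t_0$ and almost every $s>t_0$, and all $t>s$. In particular $\cL(t)\leq\cL(\tau)$ for almost every $\tau\in(s,t)$, and so
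\begin{equation}
\left(1+\frac\gamma2(t-s)\right)\cL(t)\leq\cL(s).
\end{equation}
Iterate this over partitions of $[t_0,t]$ by admissible times, and let the mesh tend to zero. We find that $\cL(t)\leq e^{-\gamma(t-t_0)/2}\cL(t_0)$, which gives \eqref{Decay}.
\end{proof}

The mean heat flux is the same at every height, so it can be estimated near one plate. For $0<\delta\leq1$, let
\begin{equation}
\Omega_\delta=\mathbb{T}\times(0,\delta),\qquad\rho(z)=\left(1-\frac{|z|}{\delta}\right)_+.
\end{equation}

\begin{lemma}\label{LayerLemma}
Let $(u,\theta)$ be a Leray solution. Suppose there is a constant $C$, which may depend on the solution, such that for all $t>t_0$
\begin{equation}\label{LayerHypothesis}
\int_{t_0}^t\int_\Omega\rho u_3\theta\leq\frac\delta8\int_{t_0}^t\cD+C\left(1+\|u(\cdot,t)\|\right).
\end{equation}
Then $\Nus\leq1+8/\delta$.
\end{lemma}

\begin{proof}
By \eqref{MaxPrinciple}, $\cP\leq2|\Omega|^{1/2}\|\nabla u\|$. The energy inequality then gives $\cE(t)+\int_{t_0}^t\cD=O(t)$, so $\|u(\cdot,t)\|=O(t^{1/2})$.

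Test the temperature equation with $g(z)=\int_0^z\left(2\rho/\delta-1\right)$, which vanishes on both plates. Note that $u_3$ has mean zero on each horizontal plane, that $\int_\Omega\partial_3\theta=0$, and that $\int_\Omega\rho\,\partial_3\theta=\delta^{-1}\int_{\Omega_\delta}\theta$. Therefore
\begin{equation}
\int_{t_0}^t\cP=\frac2\delta\int_{t_0}^t\int_\Omega\rho u_3\theta-\frac{2}{\delta^2}\int_{t_0}^t\int_{\Omega_\delta}\theta-\left[\int_\Omega g\theta\right]_{t_0}^t.
\end{equation}
Applying \eqref{LayerHypothesis}, \eqref{MaxPrinciple} and then \eqref{EnergyIneq}, we obtain
\begin{equation}
\int_{t_0}^t\cP\leq\frac14\int_{t_0}^t\cD+\frac{4|\Omega|t}{\delta}+o(t)
\leq\frac12\int_{t_0}^t\cP+\frac{4|\Omega|t}{\delta}+o(t).
\end{equation}
Dividing by $t|\Omega|$ gives the result.
\end{proof}

These lemmas contain the classical results, with weaker constants.

\begin{corollary}\label{Classical}
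If $\Ra\leq1$, then \eqref{Decay} holds. For all $\Ra>0$, we have $\Nus\leq1+32\Ra^{1/2}$.
\end{corollary}

\begin{proof}
Both $u_3$ and $\theta$ vanish on the plates, so $\cP\leq\pi^{-2}\|\nabla u\|\|\nabla\theta\|$. If $\Ra\leq1$, Lemma \ref{DecayLemma} therefore applies with $B=0$. If $\Ra>1$, take $\delta=\frac14\Ra^{-1/2}$. Then
\begin{equation}
\int_\Omega\rho u_3\theta\leq\delta^2\|\nabla u\|\|\nabla\theta\|\leq\frac\delta8\cD,
\end{equation}
and Lemma \ref{LayerLemma} applies.
\end{proof}

\section{A vorticity correction}

In this section we will construct the function $B$ of Lemma \ref{DecayLemma} from the vertical vorticity. Fix a Leray solution, and consider only times $t\geq t_0$. Fix $0<\ell\leq\delta\leq1$, and let $\Lambda=\delta/\ell\geq1$.

\begin{definition}
Let $S=e^{\ell^2\Delta_h}$ be horizontal convolution with the Gaussian $G(y)=(4\pi\ell^2)^{-1}e^{-|y|^2/4\ell^2}$, $y\in\mathbb{R}^2$. Let
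\begin{equation}
If(x_h,z)=\int_z^1\rho(r)f(x_h,r)\diff r,\qquad\Theta=IS\theta.
\end{equation}
\end{definition}

The operators $I$, $S$ and $\nabla_h$ commute. The function $\Theta$ vanishes for $z\geq\delta$, and $\partial_3\Theta=-\rho S\theta$. A direct computation gives
\begin{equation}\label{Gaussian}
\int_{\mathbb{R}^2}|\nabla G|=\frac{\sqrt\pi}{2\ell}\leq\frac1\ell,\qquad\int_{\mathbb{R}^2}|y||\nabla G|=2.
\end{equation}
We also have $\int_0^1\rho=\delta/2$ and $\int_0^1r\rho(r)^2\diff r=\delta^2/12$, which imply that
\begin{equation}\label{Ibound}
\|If\|_{L^q}\leq\frac\delta2\|f\|_{L^q(\Omega_\delta)}\qquad\text{for }q=2\text{ and }q=\infty.
\end{equation}

\begin{lemma}\label{ThetaBounds}
For almost every $t\geq t_0$,
\begin{equation}
\|\nabla_h\Theta\|_{L^\infty}\leq\Lambda,\qquad
\|\nabla_h\Theta\|\leq\frac\Lambda2\|\theta\|,\qquad
\|\nabla\nabla_h\Theta\|\leq\frac32\Lambda\|\nabla\theta\|,
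\end{equation}
and
\begin{equation}\label{Slice}
\sup_{0<z<1}\|\nabla_h\Theta(\cdot,z)\|_{L^2(\mathbb{T})}\leq\delta^{\frac12}\|\nabla\theta\|.
\end{equation}
The first two bounds hold for every $t\geq t_0$.
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{Gaussian}, \eqref{Ibound} and \eqref{MaxPrinciple}. For the third, use $\nabla_h^2\Theta=I\nabla_hS\nabla_h\theta$ and $\partial_3\nabla_h\Theta=-\rho S\nabla_h\theta$. The last is the Cauchy--Schwarz inequality applied to $\nabla_h\Theta=IS\nabla_h\theta$.
\end{proof}

Next we need the derivative of $\Theta$ along the horizontal flow. With stress-free plates, $\|\nabla u\|$ does not control $\|u\|$ uniformly in the periods, so we separate the two dimensional part of the flow, as in \cite[Section 5]{Miller}. Let
\begin{equation}
v(x_h)=\frac1\delta\int_0^\delta u_h(x_h,z)\diff z,\qquad w=u-v.
\end{equation}
Then $w_3=u_3$. By the Poincar\'e inequality in $z$ and Jensen's inequality,
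\begin{equation}\label{Splitting}
\|w\|_{L^2(\Omega_\delta)}\leq\delta\|\partial_3u\|,\qquad\|\nabla v\|_{L^2(\Omega_\delta)}\leq\|\nabla u\|.
\end{equation}
Transport by $v$ commutes with $I$, and for this reason only $\nabla v$ will enter the estimate.

\begin{proposition}\label{Transport}
We have $\partial_t\Theta,\ \partial_t\nabla_h\Theta\in L^2_{loc}([t_0,+\infty);L^2)$, and for almost every $t\geq t_0$,
\begin{equation}
\|\partial_t\Theta+u_h\cdot\nabla_h\Theta\|\leq3\Lambda\|\nabla\theta\|+9\Lambda\delta\|\nabla u\|.
\end{equation}
\end{proposition}

\begin{proof}
For a vector field $j\in L^2(\Omega_\delta)$, define
\begin{equation}
Aj=I\nabla_h\cdot Sj_h-\rho Sj_3+\frac1\delta\int_z^\delta Sj_3\diff r
\end{equation}
on $\Omega_\delta$, and extend it by zero. By \eqref{Gaussian} and \eqref{Ibound},
\begin{equation}\label{Abound}
\|Aj\|\leq\left(\frac\Lambda2+2\right)\|j\|_{L^2(\Omega_\delta)}\leq\frac52\Lambda\|j\|_{L^2(\Omega_\delta)}.
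\end{equation}
The temperature equation reads $\partial_t\theta=u_3+\nabla\cdot(\nabla\theta-u\theta)$. The flux is square integrable by \eqref{MaxPrinciple}, so we may test with functions in $H^1_0$. Testing with $\rho(z)\int_0^zS\phi\diff r$, for $\phi\in C_c^\infty(\Omega)$, shows that
\begin{equation}
\partial_t\Theta=ISu_3+A(\nabla\theta-u\theta).
\end{equation}
Every term contains $S$, so this proves the stated regularity.

Because $v$ is horizontal and independent of $z$, we have $A(v\theta)=\nabla_h\cdot S(vI\theta)$. Therefore
\begin{equation}\label{FiveTerms}
\partial_t\Theta+u_h\cdot\nabla_h\Theta=A\nabla\theta+ISu_3-A(w\theta)+w_h\cdot\nabla_h\Theta+Q,
\end{equation}
where $Q$ is the commutator
\begin{align}
Q&=v\cdot\nabla_hS(I\theta)-\nabla_h\cdot S(vI\theta)\\
&=\int_{\mathbb{R}^2}\nabla G(y)\cdot\big(v(x_h)-v(x_h-y)\big)\,I\theta(x_h-y,z)\diff y.
\end{align}
The function $I\theta$ is supported in $\overline{\Omega}_\delta$ and bounded by $\delta$. Also, \eqref{Splitting} gives $\|v-v(\cdot-y)\|_{L^2(\Omega_\delta)}\leq|y|\|\nabla u\|$. Minkowski's inequality and \eqref{Gaussian} now yield
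\begin{equation}
\|Q\|\leq2\delta\|\nabla u\|.
\end{equation}
For the other terms in \eqref{FiveTerms}, we use \eqref{Ibound}, \eqref{Splitting}, \eqref{Abound} and Lemma \ref{ThetaBounds}:
\begin{equation}
\begin{aligned}
\|A\nabla\theta\|&\leq\tfrac52\Lambda\|\nabla\theta\|,&\qquad\|ISu_3\|&\leq\tfrac12\delta^2\|\nabla u\|,\\
\|A(w\theta)\|&\leq5\Lambda\delta\|\nabla u\|,&\|w_h\cdot\nabla_h\Theta\|&\leq\Lambda\delta\|\nabla u\|.
\end{aligned}
\end{equation}
Since $\delta\leq1\leq\Lambda$, adding these five bounds proves the proposition.
\end{proof}

We will use the momentum equation in the following form:
\begin{multline}\label{WeakForm}
\frac1\Pra\left(\left[\int_\Omega u\cdot\varphi\right]_s^t+\int_s^t\int_\Omega\big((\omega\times u)\cdot\varphi-u\cdot\partial_t\varphi\big)\right)\\
+\int_s^t\int_\Omega\left(\frac1\Ek(e_3\times u)\cdot\varphi+\nabla u:\nabla\varphi\right)=\Ra\int_s^t\int_\Omega\theta\varphi_3.
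\end{multline}
This holds for all $s<t$ and every bounded $\varphi\in L^2(s,t;V)$ with $\partial_t\varphi\in L^2(s,t;L^2)$. To see this, mollify $\varphi$ in time, and pass to the limit using the fact that $\omega\times u$ is integrable.

Let $d=\Ek^{1/2}$ be the thickness of the Ekman layer. Set $\chi(z)=\min\{1,z/d\}$ in the no-slip case, and $\chi=1$ in the stress-free case. Our correction to the energy is
\begin{equation}
\cC(t)=\frac{\Ek}{\Pra}\int_\Omega\chi\,\omega_3\Theta=-\frac{\Ek}{\Pra}\int_\Omega\chi\,u\cdot(e_3\times\nabla\Theta).
\end{equation}
The second expression defines $\cC$ for every $t\geq t_0$.

\begin{proposition}\label{Key}
For all $t_0\leq s<t$,
\begin{equation}
\int_s^t\int_\Omega\rho u_3\theta\leq\cC(t)-\cC(s)+\int_s^t\left(a\|\nabla u\|\|\nabla\theta\|+b\|\nabla u\|^2\right),
\end{equation}
where
\begin{equation}
a=\ell^2+3\Ek_*\Lambda+2\Ek^{\frac34}\delta^{\frac12},\qquad b=10\frac{\Ek}{\Pra}\Lambda\delta.
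\end{equation}
Furthermore,
\begin{equation}\label{Cbound}
|\cC|\leq\frac{\Ek\,\Lambda}{2\Pra}\|u\|\|\theta\|.
\end{equation}
\end{proposition}

\begin{proof}
The bound \eqref{Cbound} follows from Lemma \ref{ThetaBounds}. For the main estimate, note that $\int_\Omega u\cdot\nabla\Theta=0$ and $\partial_3\Theta=-\rho S\theta$. Hence
\begin{equation}\label{ThreePieces}
\int_\Omega\rho u_3\theta=\int_\Omega\rho u_3(\theta-S\theta)+\int_\Omega(1-\chi)u_h\cdot\nabla_h\Theta+\int_\Omega\chi u_h\cdot\nabla_h\Theta.
\end{equation}
We will estimate these three terms in turn.

The first term contains the high horizontal frequencies. Applying Parseval's identity on each horizontal plane, and using $1-e^{-\ell^2|k|^2}\leq\ell^2|k|^2$, we find that
\begin{equation}\label{High}
\left|\int_\Omega\rho u_3(\theta-S\theta)\right|\leq\ell^2\|\nabla u\|\|\nabla\theta\|.
\end{equation}

The second term is present only for no-slip plates, and is supported in $\{z<d\}$. On this set the $L^2$ norm of $u$ is at most $d\|\nabla u\|$. By \eqref{Slice}, the $L^2$ norm of $\nabla_h\Theta$ there is at most $(d\delta)^{1/2}\|\nabla\theta\|$. Therefore
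\begin{equation}\label{Ekman}
\left|\int_\Omega(1-\chi)u_h\cdot\nabla_h\Theta\right|\leq\Ek^{\frac34}\delta^{\frac12}\|\nabla u\|\|\nabla\theta\|.
\end{equation}

The third term is where rotation is used. Let $\varphi=\chi\,e_3\times\nabla\Theta$. This field is horizontal, divergence free and of mean zero, and in the no-slip case it vanishes on both plates. By Lemma \ref{ThetaBounds} and Proposition \ref{Transport}, it is admissible in \eqref{WeakForm}. The buoyancy term vanishes, and we compute that
\begin{align}
(e_3\times u)\cdot\varphi&=\chi u_h\cdot\nabla_h\Theta,\\
(\omega\times u)\cdot\varphi&=\chi\left(\omega_3u_h-u_3\omega_h\right)\cdot\nabla_h\Theta,\\
-\int_\Omega u\cdot\partial_t\varphi&=\int_\Omega\chi\,\omega_3\partial_t\Theta.
\end{align}
Multiplying \eqref{WeakForm} by $\Ek$, we obtain the identity
\begin{multline}\label{Identity}
\int_s^t\int_\Omega\chi u_h\cdot\nabla_h\Theta=\cC(t)-\cC(s)-\Ek\int_s^t\int_\Omega\nabla u:\nabla\varphi\\
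-\frac{\Ek}{\Pra}\int_s^t\int_\Omega\chi\Big(\omega_3\left(\partial_t\Theta+u_h\cdot\nabla_h\Theta\right)-u_3\,\omega_h\cdot\nabla_h\Theta\Big).
\end{multline}
Lemma \ref{ThetaBounds} gives $\|\nabla\varphi\|\leq\left(\frac32\Lambda+(\delta/d)^{1/2}\right)\|\nabla\theta\|$, and so
\begin{equation}\label{Viscous}
\Ek\left|\int_\Omega\nabla u:\nabla\varphi\right|\leq\left(\frac32\Ek\,\Lambda+\Ek^{\frac34}\delta^{\frac12}\right)\|\nabla u\|\|\nabla\theta\|.
\end{equation}
Lemma \ref{ThetaBounds} and \eqref{Splitting} give $\|u_3\nabla_h\Theta\|\leq\Lambda\delta\|\nabla u\|$. By \eqref{Isometry} and Proposition \ref{Transport}, the last spatial integral in \eqref{Identity} is therefore bounded in absolute value by
\begin{equation}\label{Inertial}
3\Lambda\|\nabla u\|\|\nabla\theta\|+10\Lambda\delta\|\nabla u\|^2.
\end{equation}
Integrating \eqref{ThreePieces} in time and inserting \eqref{High}, \eqref{Ekman} and \eqref{Identity}--\eqref{Inertial} finishes the proof.
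\end{proof}

We now choose $\ell$ just small enough for dissipation to control the high frequencies.

\begin{corollary}\label{KeyCorollary}
Suppose $\Ra\geq1$ and $\Ra^{-1/2}\leq\delta\leq1$, and take $\ell=\frac13\delta^{1/2}\Ra^{-1/4}$. Let
\begin{equation}
\kappa=\frac29+\frac{18\,\Ek_*\Ra^{\frac34}+4\,\Ek^{\frac34}\Ra^{\frac12}}{\delta^{\frac12}}+120\frac{\Ek}{\Pra}\Ra^{\frac54}\delta^{\frac12}.
\end{equation}
Then $|\cC|\leq\Ek_*\Ra^{3/4}\cE$, and for all $t_0\leq s<t$,
\begin{equation}
\int_s^t\int_\Omega\rho u_3\theta\leq\cC(t)-\cC(s)+\frac{\kappa\delta}{4}\int_s^t\cD.
\end{equation}
\end{corollary}

\begin{proof}
We have $\Lambda=3\delta^{1/2}\Ra^{1/4}\geq1$, so Proposition \ref{Key} applies. Substitution shows that $\frac12a\Ra^{1/2}+b\Ra=\kappa\delta/4$, and the second claim follows from \eqref{Young}. The first follows from \eqref{Cbound}, \eqref{Young} and the inequality $2\Ek\,\Pra^{-1/2}\leq\Ek_*$.
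\end{proof}

We are now ready to prove Theorem \ref{MainIntro}, which we state again in an equivalent form.

\begin{theorem}\label{Main}
Suppose that
\begin{equation}
\Ek\,\Ra^{\frac34}\leq10^{-3}\qquad\text{and}\qquad\frac{\Ek}{\Pra}\Ra^{\frac54}\leq10^{-3}.
\end{equation}
Then every Leray solution satisfies \eqref{Decay}.
\end{theorem}

\begin{proof}
By Corollary \ref{Classical}, we may assume that $\Ra\geq1$. Then
\begin{equation}
\Ek_*\Ra^{\frac34}\leq2\cdot10^{-3},\qquad\Ek^{\frac34}\Ra^{\frac12}\leq\left(\Ek\,\Ra^{\frac34}\right)^{\frac34}\leq10^{-\frac94}.
\end{equation}
Apply Corollary \ref{KeyCorollary} with $\delta=1$. We have $\kappa\leq\frac29+0.036+0.023+0.12<\frac12$, and so
\begin{equation}\label{Lower}
\int_s^t\int_\Omega(1-z)u_3\theta\leq\cC(t)-\cC(s)+\frac18\int_s^t\cD.
\end{equation}
The reflected pair
\begin{equation}
\tilde u(x_h,z)=(u_1,u_2,-u_3)(x_h,1-z),\qquad\tilde\theta(x_h,z)=-\theta(x_h,1-z)
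\end{equation}
is also a Leray solution, with the same energy and dissipation. Let $\tilde{\cC}$ be its correction. For this solution, \eqref{Lower} becomes
\begin{equation}\label{Upper}
\int_s^t\int_\Omega z\,u_3\theta\leq\tilde{\cC}(t)-\tilde{\cC}(s)+\frac18\int_s^t\cD.
\end{equation}
Let $B=\cC+\tilde{\cC}$, so that $|B|\leq4\cdot10^{-3}\cE$. The sum of \eqref{Lower} and \eqref{Upper} is the hypothesis of Lemma \ref{DecayLemma}, and the theorem follows.
\end{proof}

\section{Bounds on heat transport}

When the Rayleigh number is too large for Theorem \ref{Main}, we can still apply Corollary \ref{KeyCorollary} in a thinner layer. This gives Theorem \ref{NusseltIntro}.

\begin{theorem}
Let $\eta=10^3\Ra\,\Ek_*$. Then every Leray solution satisfies
\begin{equation}
\Nus\leq1+32\,\Ra^{\frac12}\min\{1,\eta^2\}.
\end{equation}
\end{theorem}

\begin{proof}
By Corollary \ref{Classical}, we may assume that $\Ra\geq1$ and $\eta\leq1$. Let $\delta=\eta^{-2}\Ra^{-1/2}$. If $\delta\geq1$, then $\Ek_*\Ra^{5/4}\leq10^{-3}$, and Theorem \ref{Main} gives $\Nus=1$.

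Otherwise $\Ra^{-1/2}\leq\delta<1$, and Corollary \ref{KeyCorollary} applies. Since $\delta^{-1/2}\leq\Ra^{1/4}$ and $\Ek_*\Ra^{5/4}\delta^{1/2}=10^{-3}$, we have
\begin{equation}
\kappa\leq\frac29+18\,\Ek_*\Ra+4\left(\Ek_*\Ra\right)^{\frac34}+0.12<\frac12.
\end{equation}
By \eqref{Cbound} and \eqref{MaxPrinciple}, $|\cC|\leq C\|u\|$. Hence \eqref{LayerHypothesis} holds, and $\Nus\leq1+8\eta^2\Ra^{1/2}$.
\end{proof}

Above the onset of convection, we replace the test field of Section 3 by an exact solution of the adjoint Stokes--Coriolis system. For the rest of this section the plates are stress-free. We extend $u_h$ evenly in $z$, and $u_3$ and $\theta$ oddly, to the torus $\mathbb{T}\times(\mathbb{R}/2\mathbb{Z})$. The extended pair solves \eqref{Boussinesq} weakly, and all integrals are now taken over this torus. The symbol $\lesssim$ hides only absolute constants.

Fix a smooth function $\beta$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Let $M$ be the Fourier multiplier with the vector valued symbol
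\begin{equation}
m(\xi)=i\beta(\xi_3)\frac{|\xi|^2\,\xi\times e_3-\Ek^{-1}\xi_3e_3}{|\xi|^6+\Ek^{-2}\xi_3^2},
\end{equation}
with the convention that $\nabla$ has symbol $i\xi$.

\begin{lemma}\label{Kernel}
The operator $M$ is convolution with a kernel $K$ on $\mathbb{R}^3$ satisfying
\begin{equation}
\int_{\mathbb{R}^3}\big(|K|+|\nabla K|+|y_h||\nabla_hK|\big)\diff y\lesssim\Ek^{\frac23}.
\end{equation}
\end{lemma}

\begin{proof}
For dyadic $N\geq1$, let $k_N=N+(N/\Ek)^{1/3}$. Cut $m$ smoothly into pieces on which $|\xi_3|\sim N$, and on which either $|\xi_h|\lesssim k=k_N$ or $|\xi_h|\sim k=2^jk_N$ with $j\geq1$.

On each piece the denominator is comparable to $k^6$. In the variables $(\xi_h/k,\xi_3/N)$, the numerator and denominator are polynomials with coefficients $O(k^3)$ and $O(k^6)$. Each piece is therefore $k^{-3}$ times a function with uniformly bounded support and derivatives in these variables. Its kernel contributes $O(k^{-3})$ to the first and third terms. Because $N\leq k$, it contributes $O(k^{-2})$ to the second. Finally, $k\geq1$, and
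\begin{equation}
\sum_N\sum_{j\geq0}\left(2^jk_N\right)^{-2}\lesssim\sum_N\left(\frac{\Ek}{N}\right)^{\frac23}\lesssim\Ek^{\frac23}.
\end{equation}
\end{proof}

\begin{proposition}\label{Adjoint}
Suppose $\Ra^{-1/2}\leq\delta\leq1$. There is an absolute constant $C_1\geq1$, and a constant $C$ independent of $t$, such that for all $t>t_0$
\begin{equation}
\int_{t_0}^t\int_\Omega\rho u_3\theta\leq C_1\left(\Ra(\Ek\,\delta)^{\frac43}+\frac{\Ra\,\Ek^{\frac23}}{\Pra}\right)\int_{t_0}^t\cD+C\left(1+\|u(\cdot,t)\|\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $g=\rho\theta$. This function is odd in $z$, so its frequencies satisfy $|\xi_3|\geq\pi$. Let $q=(-\Delta^3-\Ek^{-2}\partial_3^2)^{-1}g$, and define
\begin{equation}
\psi=Mg=-\nabla\times(\Delta q\,e_3)-\Ek^{-1}\partial_3q\,e_3,\qquad\varphi=\nabla\times\psi.
\end{equation}
By Lemma \ref{Kernel}, $|\psi|+|\nabla\psi|\lesssim\Ek^{2/3}$. The field $\varphi$ has the same parity as $u$, and $|\xi|^2m(\xi)$ is bounded, so $\varphi$ is admissible in \eqref{WeakForm}. Using $\nabla\times(e_3\times\varphi)=-\partial_3\varphi$, we compute that
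\begin{equation}
\nabla\times\left(-\Delta\varphi-\Ek^{-1}e_3\times\varphi\right)=\nabla\times(ge_3).
\end{equation}
The two fields have mean zero, so they differ by a gradient. Therefore \eqref{WeakForm} becomes
\begin{equation}\label{AdjointIdentity}
\int_{t_0}^t\int\rho u_3\theta=\Ra\int_{t_0}^t\int\theta\varphi_3-\frac1\Pra\left[\int u\cdot\varphi\right]_{t_0}^t+\frac1\Pra\int_{t_0}^tX,
\end{equation}
where $X=\int\left(\omega\cdot\partial_t\psi-(\omega\times u)\cdot\varphi\right)$. The middle term is at most $C(1+\|u(\cdot,t)\|)$.

We first estimate the buoyancy term. We have $\varphi_3=\Delta_h\Delta q$ and
\begin{equation}
\frac{|\xi|^2}{|\xi|^6+\Ek^{-2}\xi_3^2}\leq\left(\frac{\Ek}{|\xi_3|}\right)^{\frac43}.
\end{equation}
If $f(z)$ is odd and supported in $[-\delta,\delta]$, then $|\hat f(\xi_3)|\lesssim|\xi_3|\delta^{3/2}\|f\|_{L^2}$. Use this for $|\xi_3|\leq1/\delta$, and Parseval's identity for $|\xi_3|>1/\delta$. We find that $\||\partial_3|^{-4/3}f\|_{L^2}\lesssim\delta^{4/3}\|f\|_{L^2}$. Taking $f=\rho\nabla_h\theta$ on each vertical line gives
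\begin{equation}\label{Buoyancy}
\left|\int\theta\varphi_3\right|\lesssim\|\nabla_h\theta\|\|\nabla_h\Delta q\|\lesssim(\Ek\,\delta)^{\frac43}\|\nabla\theta\|^2.
\end{equation}

It remains to estimate $X$. This time let $v$ be the average of $u_h$ over the whole depth, and let $w=u-v$. Then $\|w\|+\|\nabla v\|\lesssim\|\nabla u\|$. We have $(\omega\times v)\cdot\varphi=\sum_{i,j}\omega_iv_j(\partial_i\psi_j-\partial_j\psi_i)$ and $\nabla\cdot\omega=0$, so an integration by parts gives
\begin{equation}
X=\int\omega\cdot\left(\partial_t\psi+(v\cdot\nabla)\psi\right)+\int\psi\cdot(\omega\cdot\nabla)v-\int(\omega\times w)\cdot\varphi.
\end{equation}
The last two integrals are $O(\Ek^{2/3}\|\nabla u\|^2)$. With $j=\nabla\theta-w\theta$, the temperature equation gives
\begin{equation}
\partial_t\psi+(v\cdot\nabla)\psi=M\left(\rho u_3+\nabla\cdot(\rho j)-\rho'j_3\right)+\big((v\cdot\nabla)Mg-M\nabla\cdot(vg)\big).
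\end{equation}
The commutator is estimated just as $Q$ was in Proposition \ref{Transport}, using the third term in Lemma \ref{Kernel}. Moreover, $\|\rho'j_3\|\lesssim\delta^{-1}\|\nabla\theta\|+\|\nabla u\|$, by the Poincar\'e inequality for $u_3$ on $\Omega_\delta$. We conclude that
\begin{equation}\label{Xbound}
|X|\lesssim\Ek^{\frac23}\|\nabla u\|\left(\|\nabla u\|+\delta^{-1}\|\nabla\theta\|\right)\lesssim\Ek^{\frac23}\Ra\,\cD.
\end{equation}
Inserting \eqref{Buoyancy} and \eqref{Xbound} into \eqref{AdjointIdentity} proves the proposition.
\end{proof}

Theorem \ref{GeostrophicIntro} is the following consequence, with $C_0=(16C_1)^4$.

\begin{corollary}
Let the plates be stress-free, and let $R=1+\Ra\,\Ek^{4/3}$. If $\Pra\geq(16C_1R)^4\Ek^{-2/3}$, where we take $C_1\geq3$, then $\Nus\leq(16C_1)^4R^3$.
\end{corollary}

\begin{proof}
Let $\delta=(16C_1R)^{-3}$. If $\delta<\Ra^{-1/2}$, Corollary \ref{Classical} gives $\Nus\leq1+32/\delta$. Otherwise Proposition \ref{Adjoint} applies, and
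\begin{equation}
C_1\Ra(\Ek\,\delta)^{\frac43}\leq\frac{\delta}{16},\qquad C_1\frac{\Ra\,\Ek^{\frac23}}{\Pra}\leq\frac{\delta}{16}.
\end{equation}
Lemma \ref{LayerLemma} then gives $\Nus\leq1+8/\delta$. In both cases $\Nus\leq33/\delta\leq(16C_1)^4R^3$.
\end{proof}

\section{Comparison with previous results}

We first compare Theorem \ref{MainIntro} with linear theory. For stress-free plates, the following is shown in \cite[Chapter III]{Chandrasekhar}.

\begin{theorem}\label{Linear}
The conducting state is linearly unstable at horizontal wavenumber $k$ if
\begin{equation}\label{Steady}
\Ra>\frac{(k^2+\pi^2)^3+\pi^2\Ek^{-2}}{k^2}.
\end{equation}
When $\frac{1-\Pra}{1+\Pra}\pi^2\Ek^{-2}>(k^2+\pi^2)^3$, it is also linearly unstable if
\begin{equation}\label{Oscillatory}
\Ra>\frac{2(1+\Pra)}{k^2}\left((k^2+\pi^2)^3+\frac{\pi^2\Pra^2}{(1+\Pra)^2\Ek^2}\right).
\end{equation}
\end{theorem}

Take $k=1+\Ek_*^{-1/3}$. Use \eqref{Oscillatory} when $\Pra<\frac12$ and its hypothesis holds, and use \eqref{Steady} otherwise. This shows that the linear threshold, minimized over $k$, is at most $C(1+\Ek_*^{-4/3})$. On the other hand, Theorem \ref{Main} gives global stability for $\Ra\leq(10^3\Ek_*)^{-4/5}$.

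Thus the range of global stability in Theorem \ref{MainIntro} becomes unbounded in exactly those limits in which the linear threshold does, namely when both $\Ek$ and $\Ek/\Pra$ tend to zero. In particular, some restriction involving $\Ek/\Pra$ is necessary in \eqref{MainCondition}.

\begin{remark}
At fixed $\Pra$, a gap remains between the exponents $\frac45$ and $\frac43$. The linear terms in Proposition \ref{Key} give exactly the exponent $\frac43$. The loss comes entirely from the coefficient $b$, where we bounded $\nabla_h\Theta$ by the maximum principle. We do not know the true order of the global stability threshold in this regime.
\end{remark}

Coupling the vertical vorticity to the temperature in a Lyapunov functional goes back to Galdi and Straughan \cite{GaldiStraughan}. The functionals in \cite{GaldiStraughan,MuloneRionero,KaiserXu} contain derivatives of the solution, and their cubic terms are controlled by assuming small initial data. Our correction $\cC$ is bounded by the ordinary energy, and its cubic terms are controlled at every amplitude. Those results give much better constants for small data, so they neither imply Theorem \ref{MainIntro} nor follow from it.

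Fast rotation can also be treated by averaging over inertial waves, as Babin, Mahalov and Nicolaenko did for the Navier--Stokes equation \cite{BMN}. There the required rotation rate depends on the periods and on the size of the data. Our argument involves no resonances, which is why the periods do not appear in \eqref{MainCondition}.

At infinite Prandtl number the momentum equation is linear. Constantin, Hallstrom and Putkaradze \cite{CHP} used this to prove that rotation reduces heat transport. Tilgner \cite{Tilgner22} proved a bound of order $\Ra\,\Ek^{2/3}$ for stress-free plates, and extended it to large finite Prandtl numbers. Theorem \ref{GeostrophicIntro} has a smaller order when $\Ek^{-4/3}\leq\Ra\ll\Ek^{-5/3}$, while Theorem \ref{NusseltIntro} needs no condition on $\Pra$.

Several of our tools also have precedents. The maximum principle was used to treat inertia as a perturbation in non-rotating convection by Wang \cite{Wang} and by Choffrut, Nobili and Otto \cite{CNO}. Tilgner \cite{Tilgner19} used the evolution equation of a correlation between velocity and temperature as an additional constraint. The estimate for $Q$ is the commutator estimate of DiPerna and Lions \cite{DiPernaLions}.

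Finally, the splitting in \eqref{ThreePieces} is the analogue of Miller's decomposition of Fourier space \cite[Section 4]{Miller} into a neighborhood of the horizontal plane and its complement. In both arguments, the information that the flow is almost two dimensional is used only on the complement. In \cite{Miller} that information is a hypothesis on the initial data, whereas here the rotation supplies it for every solution.

\end{document}
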